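\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title[Dispersion of toral translations]{Extreme values and exact logarithm laws for the dispersion of toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the size of the largest box missed by the first $T$ points of a typical translation of $\T^d$, $d\ge2$. Its volume, multiplied by $T/(\log T)^{d-1}$, converges to a Fr\'echet law with an explicit constant. Its almost sure upper and lower envelopes are both decided by integral tests. For boxes with a prescribed centre we obtain the limit law, the upper test and the exact lower limit, for every non-zero centre. There is no Diophantine condition and no lacunarity assumption.

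The proofs rest on a Poisson approximation for short dual vectors that has small relative error down to any negative power of $\log T$. We derive it from a sieve in the style of Peres and Schlag and the double equidistribution theorem of Bj\"orklund and Gorodnik.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Write $\T^d=\R^d/\Z^d$, and let $\|\cdot\|$ be the distance to the nearest integer. The box with centre $\xi\in\T^d$ and sides $\ell_1,\dots,\ell_d\in(0,1]$ is
\[
\{y\in\T^d:\ \|y_i-\xi_i\|<\ell_i/2\text{ for all }i\}.
\]
By Kronecker's theorem, for almost every $\alpha$ the orbit $\{q\alpha\}$ enters every box. The following functions measure how quickly it does so.

\begin{definition}
Call a box empty at time $T$ if it contains no point $q\alpha$ with $q\in\Z$ and $0\le q\le T$. Put
\begin{align*}
K_\xi(T;\alpha)&:=T\sup\{\vol B:\ B\text{ has centre }\xi\text{ and is empty at time }T\},\\
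K_*(T;\alpha)&:=\sup_{\xi\in\T^d}K_\xi(T;\alpha).
\end{align*}
The subscript $\bullet$ stands for either $*$ or a fixed non-zero $\xi\in\T^d$.
\end{definition}

For $d=1$, the function $K_\xi/2$ is the normalised nearest neighbour distance studied by Das, Ghosh and Narasimhan \cite{DGN}. For $\xi$ of Diophantine type, they show that its maximum over a very lacunary set of times obeys a Fr\'echet law, and they deduce a logarithm law.

For $d\ge2$ the shape of the box varies too. Then $K_\xi$ is the best constant in the inhomogeneous Dirichlet theorem for all weights at once, and $K_*$ is the best constant for all weights and all shifts. The ratio $K_*/T$ is known as the \emph{dispersion} of the Kronecker sequence. At a single time $T$ these functions are already maxima over a $(d-1)$-parameter family of lattices. This family is continuous, so the results for sparse families in \cite{BG1,DGN} do not apply.

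Trivially $K_*\gg1$. Beck's discrepancy theorem \cite{Beck} gives, for almost every $\alpha$,
\[
K_*(T;\alpha)\ll(\log T)^d(\log\log T)^{1+\varepsilon}.
\]
We find the typical size of $K_*$ and both of its envelopes. Throughout, $d\ge2$.

\begin{definition}
If $\xi$ has an irrational coordinate, let $\nu_\xi$ be Lebesgue measure on $\T$. If $\xi$ has finite order $n$, let $\nu_\xi$ be the law of $h\cdot\xi$, where $(h,k)\in(\Z/n\Z)^{d+1}$ is uniform subject to $\gcd(h,k,n)=1$. Set
\begin{align*}
c_*&:=\frac{2^d}{\zeta(d+1)\,(d+1)\,(d-1)!\,d^d},\\
c_\xi&:=\frac{d(d+1)}2\,c_*\int_0^1\rho^{d-1}(1-\rho)\,\nu_\xi\{y:2\|y\|>\rho\}\,d\rho .
\end{align*}
\end{definition}

Thus $c_\xi>0$ for every $\xi\ne0$, and $c_\xi=c_*/(d+2)$ if $\xi$ has an irrational coordinate. For $d=2$ we have $c_*=1/(3\zeta(3))$. We write $\mathrm{Fre}(c,1)$ for the law with distribution function $e^{-c/t}$, $t>0$.

\begin{thm}\label{thm:fre}
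For $\bullet=*$, and for every $\bullet=\xi\ne0$,
\[
(\log T)^{1-d}K_\bullet(T;\cdot)\underset{\Leb}{\Longrightarrow}\mathrm{Fre}(c_\bullet,1)\qquad(T\to\infty).
\]
Moreover, for every $A>1$, uniformly in $1/A\le x\le A\log\log T$,
\begin{equation}\label{eq:tail}
\Leb\{\alpha:\ K_*(T;\alpha)\le(\log T)^{d-1}/x\}=(1+o(1))\,e^{-c_*x}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lower}
Let $\psi\ge1$ be non-decreasing. The set of $\alpha$ for which
\begin{equation}\label{eq:low}
K_*(T;\alpha)\le c_*\,\frac{(\log T)^{d-1}}{\psi(T)}
\end{equation}
holds for arbitrarily large $T$ is null or of full measure according as
\[
\int^\infty\psi(T)e^{-\psi(T)}\,\frac{dT}{T}
\]
converges or diverges.
\end{thm}

\begin{thm}\label{thm:upper}
Let $\psi>0$ be non-decreasing. For almost every $\alpha$,
\[
\limsup_{T\to\infty}\frac{K_\bullet(T;\alpha)}{(\log T)^{d-1}\psi(T)}=
\begin{cases}0&\text{if }\int^\infty\frac{dT}{T\psi(T)}<\infty,\\ \infty&\text{otherwise.}\end{cases}
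\]
\end{thm}

These theorems and their proofs give the following logarithm laws.

\begin{cor}\label{cor:log}
Let $\bullet=*$, or let $\bullet$ be any non-zero shift. For almost every $\alpha$,
\[
\liminf_{T\to\infty}\frac{K_\bullet(T;\alpha)\log\log T}{(\log T)^{d-1}}=c_\bullet,
\qquad
\limsup_{T\to\infty}\frac{\log K_\bullet(T;\alpha)}{\log\log T}=d .
\]
\end{cor}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem \ref{thm:lower} detects lower order terms. For $\psi=\log\log T+a\log\log\log T$, the set has full measure exactly when $a\le2$.
\item For $\psi(T)=\log T\cdot\Psi(\log\log T)$ with $\Psi$ increasing, the convergence half of Theorem \ref{thm:upper} follows from \cite{Beck}. The divergence half shows that Beck's threshold is already reached by empty boxes with a prescribed centre.
\item The expected dispersion of $T$ independent uniform points has order $(\log T)/T$ in every fixed dimension \cite{HKKR}. Hence for $d\ge3$, almost every Kronecker sequence has larger dispersion than this at all large times.
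\item All the statements hold, with the same constants, for boxes that the orbit visits fewer than $r$ times, where $r$ is fixed. Those about $K_*$ also hold for boxes inside $[0,1]^d$. See Remark \ref{rem:variants}.
\item We do not prove the integral test of Theorem \ref{thm:lower} for $K_\xi$. Our argument would need a rate for the equidistribution of $h\cdot\xi$. Nor do we treat the minima considered in \cite{DGN}.
\end{enumerate}

For boxes of one fixed shape, zero-one laws in uniform inhomogeneous approximation are due to Kleinbock and Wadleigh \cite{KW} and, for a fixed shift, to Kim and Kim \cite{KK}. Bj\"orklund and Gorodnik \cite{BG1} prove Weibull laws over sparse sets of shapes in the homogeneous problem. Dolgopyat and Fayad \cite{DF} prove a Poisson law for small denominators, and from it a Cauchy law for the discrepancy relative to a random parallelepiped.

Corollary \ref{cor:log} is analogous to Philipp's theorem on the largest partial quotient \cite{Ph}. The test in Theorem \ref{thm:lower} has the same form as that of Robbins and Siegmund \cite{RS} for independent variables. Tests of this kind depend on events of probability about $1/\log T$, so they need \eqref{eq:tail} and do not follow from weak convergence.

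\section{Notation and setup}
\subsection{Notation}
We identify $h\in\Z^d\setminus\{0\}$ with $-h$, and take its first non-zero coordinate to be positive. Put
\[
\Pi(h):=\prod_{i=1}^d\max(1,|h_i|),\qquad w(h):=\frac{\varphi(m)}m,\quad m=\gcd(h).
\]
For an interval $I$ with $|I|<T$, let
\[
A_h(I):=\{\alpha\in\T^d:\ T(h\cdot\alpha+k)\in I\text{ for some }k\in\Z\text{ with }\gcd(h,k)=1\}.
\]
If $h=mh_0$ with $h_0$ primitive, the condition says that $h_0\cdot\alpha$ lies in one of $\varphi(m)$ arcs of length $|I|/(mT)$. Hence
\begin{equation}\label{eq:meas}
\Leb A_h(I)=w(h)|I|/T,
\end{equation}
and two such events are independent if their vectors are not proportional.

Fix $A>1$. A pair $(T,V)$ is \emph{admissible} if
\[
x:=(\log T)^{d-1}/V\in[1/A,\ A\log\log T].
\]
For such a pair we set
\[
L:=\lceil(\log\log T)^2\rceil,\qquad \cH:=\{h:\Pi(h)\le L^dT/V\},\qquad B_h:=A_h([-L,L]).
\]
A vector $h\in\cH$ is \emph{regular} if $\min_i|h_i|\ge e^{L^4}$ and $\Pi(h)\ge T/(L^2V)$. Otherwise it is \emph{exceptional}. If $h_1\ne0$, the \emph{level} of $h$ is $\lfloor\log T\rfloor+\lfloor\log h_1\rfloor$.

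A quantity is \emph{negligible} if it is $O((\log T)^{-B})$ for every $B$; an example is $e^{-L/4}$. We always take $T$ large. Estimates are uniform over admissible pairs, and may depend on $d$, $A$ and $\xi$.

\subsection{Method of proof}
A large empty box usually lies between two consecutive lattice hyperplanes. Str\"ombergsson \cite{St} uses this picture for one convex set and a random lattice. It reduces $\{K_\bullet\le V\}$ to avoiding a family of events $A_h(I_h)$.

We remove these events in order of level, as in the sieve of Peres and Schlag \cite{PS}. A small shift of $\alpha_1$ nearly preserves the lower levels and averages the current one. Fourier series control this average for single events. For pairs of events we use homogeneous dynamics, through the one-parameter averaging of \cite{BG2}. Every step has a small relative error, and only correlations of order two are needed.

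\subsection{Structure of the paper}
Section \ref{sec:vol} contains the geometric reduction and computes the constants. Section \ref{sec:equi} supplies the dynamical input. The sieve is in Section \ref{sec:poi}. Theorem \ref{thm:fre} is proved in Section \ref{sec:fre}, and the almost sure results in Section \ref{sec:log}.

\section{Volume estimates}\label{sec:vol}
\subsection{Empty boxes and dual vectors}
For $h\ne0$ and $\tau\in\R$ define
\[
g_\xi(h,\tau):=2\min_{0\le s\le1}\|h\cdot\xi-s\tau\|,\qquad
g_*(h,\tau):=\max_\xi g_\xi(h,\tau)=(1-|\tau|)_+ .
\]

\begin{lem}\label{lem:slab}
If no $h_i$ vanishes and $\tau=T(h\cdot\alpha+k)$ with $k\in\Z$, then
\[
K_\bullet(T;\alpha)\ge\frac{T\,g_\bullet(h,\tau)^d}{d^d\,\Pi(h)} .
\]
\end{lem}
\begin{proof}
Suppose $g=g_\xi(h,\tau)>0$. On the box with centre $\xi$ and sides $g/(d|h_i|)$ we have $\|h\cdot y-h\cdot\xi\|<g/2$. Since $h\cdot q\alpha\equiv(q/T)\tau \pmod 1$, this box is empty. For $\bullet=*$, maximise over $\xi$.
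\end{proof}

For the converse we use the transference theorem in the form given in \cite{Ba}. It states that the covering radius of a lattice of rank $n$, times the length of a shortest non-zero dual vector, is at most $n/2$.

\begin{lem}\label{lem:flat}
There is $C_0=C_0(d)\ge1$ with the following property. Let $T>L\ge C_0$ and $K_\bullet(T;\alpha)>V>0$. Then there are $\ell_i\in(0,1]$ with $T\prod\ell_i=V$ such that the vectors
\[
v(h,k):=\big(\ell_1h_1,\dots,\ell_dh_d,\,-T(h\cdot\alpha+k)\big)
\]
satisfy $|v(h,k)|\le C_0$ for some primitive $(h,k)\in\Z^{d+1}$, and one of the following holds:
\begin{enumerate}
\item[(i)] $|v(h',k')|\le L$ for some primitive $(h',k')\ne\pm(h,k)$;
\item[(ii)] $g_\bullet(h,\tau)\ge\sum_i\ell_i|h_i|-C_0/L$, where $\tau=T(h\cdot\alpha+k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Shrink an empty box about its centre $\xi$ until its volume is $V/T$, and let $\ell_i$ be its sides. The lattice
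\[
\Gamma=\Big\{\Big(\frac{q\alpha_1+p_1}{\ell_1},\dots,\frac{q\alpha_d+p_d}{\ell_d},\frac qT\Big):\ p\in\Z^d,\ q\in\Z\Big\}
\]
misses the open unit cube with centre $z=(\xi_1/\ell_1,\dots,\xi_d/\ell_d,1/2)$. Its covering radius is therefore at least $1/2$. The dual lattice $\Gamma^*$ consists of the vectors $v(h,k)$. So a shortest non-zero one, $v=v(h,k)$, has length at most $d+1$.

Suppose that (i) fails. The dual of $\Gamma\cap v^\perp$ is the projection of $\Gamma^*$ to $v^\perp$, and its non-zero vectors have length at least $L-|v|/2\ge L/2$. Thus $\Gamma\cap v^\perp$ has covering radius at most $\delta:=d/L$ in $v^\perp$.

As $v$ is primitive, every hyperplane $v\cdot y=n$ with $n\in\Z$ contains a coset of $\Gamma\cap v^\perp$ in $\Gamma$. Hence none of these hyperplanes meets the open cube with centre $z$ and side $1-2\delta$. On the slice of that cube with last coordinate $s$, this gives
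\[
\|h\cdot\xi-s\tau\|\ge(\tfrac12-\delta)\sum_i\ell_i|h_i|\qquad(\delta<s<1-\delta).
\]
Both $|\tau|$ and $\sum\ell_i|h_i|$ are bounded in terms of $d$, so (ii) follows.
\end{proof}

If $(h,k)\neq0$ and $|v(h,k)|\le M$, where $1\le M<T$, then $h\ne0$ and $\max(1,|h_i|)\le M/\ell_i$. Therefore
\begin{equation}\label{eq:cross}
\Pi(h)\le M^dT/V,\qquad |T(h\cdot\alpha+k)|\le M.
\end{equation}

\begin{remark}\label{rem:variants}\normalfont
From now on we use only these two lemmas and the fact that $K_\bullet/T$ is non-increasing in $T$.

Both lemmas hold for boxes visited fewer than $r$ times, with $C_0$ depending on $r$. Indeed, some subcube of side $1/r$ then misses $\Gamma$, and a ball of radius $3r\delta$ in one of the hyperplanes contains $r$ points of $\Gamma$.

Lemma \ref{lem:slab} will be applied only with $h_1\ge2$. For $\bullet=*$, its box can then be placed inside $[0,1]^d$. Take $\xi_2=\dots=\xi_d=1/2$, and note that the optimal values of $\xi_1$ are $1/h_1$ apart.
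\end{remark}

\subsection{The two approximating events}
Let $(T,V)$ be admissible. For regular $h$ put $\rho_h:=d\,(V\Pi(h)/T)^{1/d}$, and define the intervals
\[
I_h^-:=\{\tau:g_\bullet(h,\tau)>\rho_h\},\qquad
I_h^+:=\{\tau:|\tau|\le C_0,\ g_\bullet(h,\tau)\ge\rho_h-C_0/L\}.
\]
Let $G^-$ be the event that no $A_h(I_h^-)$ with $h$ regular occurs. Let $G^+$ be the event that none of the following occurs:
\begin{itemize}
\item $A_h(I_h^+)$, with $h$ regular;
\item $B_h$, with $h$ exceptional;
\item $B_h\cap B_{h'}$, with $h\ne h'$ regular and of levels at most $L$ apart.
\end{itemize}

\begin{lem}\label{lem:sand}
We have $G^+\subset\{\alpha:K_\bullet(T;\alpha)\le V\}\subset G^-$.
\end{lem}
\begin{proof}
The second inclusion follows from Lemma \ref{lem:slab}. Suppose that $\alpha\in G^+$ and $K_\bullet(T;\alpha)>V$, and apply Lemma \ref{lem:flat}.

By \eqref{eq:cross}, every primitive $(h,k)$ with $|v(h,k)|\le L$ has $h\in\cH$ and $\alpha\in B_h$. So $h$ is regular. Then $\prod\ell_i|h_i|\ge L^{-2}$, whence $L^{-d-1}\le\ell_1h_1\le L$. Any two such vectors therefore have levels $O(\log L)$ apart. As $h$ determines $k$, alternative (i) is excluded.

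So (ii) holds. By the inequality of arithmetic and geometric means, $\sum\ell_i|h_i|\ge\rho_h$. Hence $\alpha\in A_h(I_h^+)$, a contradiction.
\end{proof}

\subsection{Counting in the hyperbolic cross}
For $Y\ge2$ there are $O(Y(\log Y)^{d-1})$ vectors with $\Pi(h)\le Y$. Only $O(Y(\log Y)^{d-2})$ of them have a given $|h_i|$ equal to zero or in a given range $[e^n,e^{n+1})$. With \eqref{eq:meas}, this gives
\begin{equation}\label{eq:count}
|\cH|\le TL^{O(1)},\qquad\sum_{h\in\cH\text{ of level }j}\Leb B_h\le\frac{L^{O(1)}}{\log T},
\end{equation}
and
\begin{equation}\label{eq:exc}
\sum_{h\text{ exceptional}}\Leb B_h\ll\frac xL+\frac{L^{O(1)}}{\log T}=o(1).
\end{equation}

\begin{lem}\label{lem:mean}
Let $\lambda^\pm:=\sum_{h\text{ regular}}\Leb A_h(I_h^\pm)$. Then $\lambda^\pm=c_*x+o(1)$ if $\bullet=*$, and $\lambda^\pm=(c_\xi+o(1))x$ if $\bullet=\xi$.
\end{lem}
\begin{proof}
We have $|I_h^-|=\Phi(\rho_h,h\cdot\xi)$, where
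\[
\Phi(\rho,y)=2(1-\rho)_+\quad(\bullet=*),\qquad \Phi(\rho,y)=(1-\rho)_+\mathbf 1_{\{2\|y\|>\rho\}}\quad(\bullet=\xi).
\]
If $\rho_h>2C_0/L$, then $|I_h^-|\le|I_h^+|\le\Phi(\rho_h-2C_0/L,h\cdot\xi)$. The other regular vectors contribute $O(xL^{-d})$ to $\lambda^\pm$.

Cut the region $\{u\in\R^d:u_1>0,\ \min|u_i|\ge e^{L^4}\}$ into boxes on which each $|u_i|$ varies by the factor $1+1/\log T$. Their sides are at least $H:=e^{L^4}/\log T$. In each box, the proportion of integer vectors divisible by $n$ is $n^{-d}+O(1/H)$.

Now $w(h)=\sum_{n\mid h}\mu(n)/n$, and only $n\le T$ occur. So $w$ has mean $1/\zeta(d+1)$ on each box, up to a negligible error. Truncate the same sum and apply Weyl's theorem. It follows that the $w$-weighted distribution of $h\cdot\xi$ on a box tends to
\[
\sum_{n\ge1}\frac{\mu(n)}{n^{d+1}}\,\mathrm{Haar}\big(\,\overline{n\Z^d\cdot\xi}\,\big)=\frac{\nu_\xi}{\zeta(d+1)},
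\]
uniformly over the boxes and over arcs of $\T$.

The image of Lebesgue measure on the region under $u\mapsto\prod|u_i|$ has, at a point $P\in[T/(L^2V),T]$, the density
\[
\frac{2^{d-1}}{(d-1)!}(\log P-dL^4)^{d-1}=\frac{2^{d-1}(\log T)^{d-1}}{(d-1)!}\Big(1+O\Big(\frac{L^4}{\log T}\Big)\Big).
\]
Substitute $P=T\rho^d/(d^dV)$. Since $\Phi$ is bounded and monotone in $\rho$, moving $\rho$ by $O(1/L)$ changes its integral by $O(1/L)$. Therefore
\[
\lambda^\pm=\frac{2^{d-1}x}{\zeta(d+1)(d-1)!\,d^d}\Big(d\int_0^1\!\!\int_\T\Phi(\rho,y)\,\rho^{d-1}\,d\nu_\xi(y)\,d\rho+O(1/L)+\epsilon_T\Big).
\]
Here $\epsilon_T\to0$ is the equidistribution error, and it is absent when $\bullet=*$. The main term equals $c_\bullet x$, and $x/L\to0$.
\end{proof}

\section{Smooth approximations and effective equidistribution}\label{sec:equi}
Let $X$ be the space of unimodular lattices in $\R^{d+1}$, and $\mu_X$ its invariant probability measure. Let $\mathcal C:=\R+C_c^\infty(X)$. Write
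\[
u(\alpha):=\begin{pmatrix}1&\alpha\\0&I_d\end{pmatrix},\qquad \Lambda_\alpha:=u(\alpha)\Z^{d+1}=\{(h\cdot\alpha+k,\,h)\}.
\]
For $\mathbf t=(t_0,\dots,t_d)$ with positive entries and $t_0=t_1+\dots+t_d$, let $a_{\mathbf t}:=\mathrm{diag}(e^{t_0},e^{-t_1},\dots,e^{-t_d})$. Then
\begin{equation}\label{eq:conj}
a_{\mathbf t}\Lambda_{\alpha+se_1}=u(e^{t_0+t_1}se_1)\,a_{\mathbf t}\Lambda_\alpha .
\end{equation}

\subsection{Known results}
Let $\|\cdot\|_{C^l}$ be the uniform norm of the derivatives of order at most $l$, for a large fixed $l$. There is $\delta\in(0,1)$ for which the following two estimates hold.

\begin{thm}[{\cite[Theorem 1.1]{BG2}}]\label{thm:BG}
Let $n\in\{1,2\}$ and $f_i\in\mathcal C$. Let $\Delta$ be the minimum of all the entries of the $\mathbf t^i$ and, if $n=2$, of $|\mathbf t^1-\mathbf t^2|$. Then
\[
\int_{\T^d}\prod_{i\le n}f_i(a_{\mathbf t^i}\Lambda_\alpha)\,d\alpha=\prod_{i\le n}\mu_X(f_i)+O\Big(e^{-\delta\Delta}\prod_{i\le n}\|f_i\|_{C^l}\Big).
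\]
\end{thm}

The second is the usual mixing estimate \cite[(EQ2)]{BG2}. For $f\in\mathcal C$,
\begin{equation}\label{eq:mix}
\mu_X\big(f\cdot f\circ u(se_1)\big)=\mu_X(f)^2+O\big(\max(1,|s|)^{-\delta}\|f\|_{C^l}^2\big).
\end{equation}

For $R,R'\subset\R^{d+1}$, let $N_R(\Lambda)$ count the non-zero points of $\Lambda$ in $R$. Let $N_{R,R'}(\Lambda)$ count the linearly independent pairs of points of $\Lambda$ in $R\times R'$. Since $d+1\ge3$, the formulas of Siegel and Rogers \cite{Ro} give $\mu_X(N_R)=\vol R$ and $\mu_X(N_{R,R'})=\vol R\vol R'$.

\subsection{Smooth majorants}
\begin{lem}\label{lem:smooth}
Let $R,R'$ be boxes centred at $0$, in each of which the ratios of the sides are at most $\kappa$. Let $N$ be $N_R$ or $N_{R,R'}$. There is $f\in\mathcal C$ with
\[
\min(N,e^L)\le f\le e^L,\qquad\mu_X(f)\ll\mu_X(N)+e^{-L},\qquad\|f\|_{C^l}\ll e^L\kappa^l .
\]
\end{lem}
\begin{proof}
Let $\tilde N$ be the same count for the doubled boxes. Put $\tilde f=e^L$ on lattices with a non-zero vector shorter than $e^{-L}$, and $\tilde f=\min(\tilde N,e^L)$ elsewhere. The first set has measure $O(e^{-(d+1)L})$, and its complement is compact.

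Convolve $\tilde f$ with a smooth probability density supported within $c/\kappa$ of the identity. If $c$ is small, each group element in the support maps $R$ into $2R$ and $R'$ into $2R'$. The resulting function has the stated properties.
\end{proof}

\subsection{Averaging in one coordinate}
For a function $F$ on $\T^d$, set
\[
\cM_\sigma F(\alpha):=\frac1\sigma\int_0^\sigma F(\alpha+se_1)\,ds .
\]

\begin{lem}\label{lem:avg}
In the setting of Theorem \ref{thm:BG}, let $F(\alpha)=\prod_i f_i(a_{\mathbf t^i}\Lambda_\alpha)$. Suppose that $\|f_i\|_{C^l}\le S$ with $S\ge1$, and that $\omega_i:=\sigma e^{t^i_0+t^i_1}\ge1$. Then, for some $C=C(d)$,
\[
\Big\|\cM_\sigma F-\prod_i\mu_X(f_i)\Big\|_2^2\ll S^4\Big((\min_i\omega_i)^{-\delta}+(\max_i\omega_i)^Ce^{-\delta\Delta}\Big).
\]
\end{lem}
\begin{proof}
By \eqref{eq:conj}, the integral $\int F(\alpha)F(\alpha+\sigma se_1)\,d\alpha$ is of the type in Theorem \ref{thm:BG}, for the functions $f_i\cdot f_i\circ u(\omega_ise_1)$. For $|s|\le1$ these have norms $O(S^2\omega_i^{O(1)})$. Their means are given by \eqref{eq:mix}.

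Integrating against $(1-|s|)\,ds$ over $[-1,1]$ shows that $\|\cM_\sigma F\|_2^2=\prod\mu_X(f_i)^2$, up to the stated error. Theorem \ref{thm:BG} also evaluates $\int\cM_\sigma F=\int F$. Now expand the square.
\end{proof}

\section{A Poisson law with small relative error}\label{sec:poi}
\subsection{Statement}
We need to treat two times together. Let $(T,V)$ and $(T',V')$ be admissible pairs, possibly equal, with $T\le T'\le T^3$. A \emph{system} is a set of vectors $h$ with $h_1>0$, together with the following data for each $h$:
\begin{itemize}
\item one of the two pairs, whose set $\cH$ contains $h$, and whose time we call $T_h$;
\item an event $A_h=A_h(I_h)\subset B_h$, where $I_h$ is an interval.
\end{itemize}
The events, the level and the regularity of $h$ all refer to its own pair. The letter $L$ refers to $T$; the value for $T'$ lies in $[L,2L]$. There are $O(\log T)$ levels, and each is at least $\log T-1$.

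Let $Z_j$ be the number of $h$ of level $j$ for which $A_h$ occurs. Let $Y_j$ be the number of pairs of distinct regular vectors $h,h'$ of the system such that $h$ has level $j$, $h'$ has level in $[j-L,j]$, and $B_h\cap B_{h'}$ occurs.

Fix $A'>0$. Call a set $\Omega\subset\T^d$ \emph{coarse} if
\[
\Leb\Omega\ge(\log T)^{-A'},\qquad\Leb\big(\Omega\,\triangle\,(\Omega+se_1)\big)\le T^{-1/5}\quad\text{for }|s|\le T^{-9/10}.
\]

\begin{thm}\label{thm:poi}
Let $\Omega$ be coarse, and take a system with $\lambda:=\sum_h\Leb A_h\le A'\log\log T$. The following hold uniformly as $T\to\infty$.
\begin{enumerate}
\item[(i)] $\Leb\big(\Omega\cap\{Z_j=Y_j=0\text{ for all }j\}\big)\ge(1-o(1))\,e^{-\lambda}\Leb\Omega$.
\item[(ii)] If all the vectors of the system are regular, then
\[
\Leb\big(\Omega\cap\{Z_j=0\text{ for all }j\}\big)\le(1+o(1))\,e^{-\lambda}\Leb\Omega .
\]
\end{enumerate}
\end{thm}

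\subsection{Conditioning on lower levels}
Let $\cF_i$ be the algebra generated by $\Omega$ and by the events $A_h$, $B_h$ of level at most $i$. On each circle in the direction $e_1$, each of $A_h$ and $B_h$ consists of at most $h_1\ll e^i/T_h$ arcs. By \eqref{eq:count}, every $G\in\cF_i$ therefore satisfies
\[
\Leb\big(G\,\triangle\,(G+se_1)\big)\le T^{-1/5}+L^{O(1)}e^i|s|\qquad(|s|\le T^{-9/10}).
\]
So for $\sigma\le T^{-9/10}$, any $F\in L^2$ and any constant $b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:transfer}
\Big|\int_GF-b\Leb G\Big|\le\|\cM_\sigma F-b\|_2+\big(T^{-1/5}+L^{O(1)}e^i\sigma\big)^{1/2}\|F\|_2 .
\end{equation}

Put $z_j:=\int Z_j$. We claim that
\begin{equation}\label{eq:z}
z_j\le L^{O(1)}/\log T,\qquad\|Z_j\|_2\ll1 .
\end{equation}
The first bound follows from \eqref{eq:count}. For the second, the triangle inequality lets us treat each of the two pairs separately. Events with non-proportional vectors are independent. Events with distinct vectors $h=mh_0$ and $h'=m'h_0$ are disjoint, since otherwise
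\[
1\le|m'(h\cdot\alpha+k)-m(h'\cdot\alpha+k')|\le(m+m')L/T\le2L^{d+1}/V<1 .
\]
This proves \eqref{eq:z}.

\begin{lem}\label{lem:one}
For $G\in\cF_{j-L}$, the difference $\int_GZ_j-z_j\Leb G$ is negligible.
\end{lem}
\begin{proof}
Take $\sigma=e^{L/2-j}$. By \eqref{eq:transfer} and \eqref{eq:z}, it is enough to show that $\|\cM_\sigma Z_j-z_j\|_2$ is negligible. Again we treat the two pairs separately, and we write $T$ for the time in question.

Let $h_0$ be primitive and $n\ne0$. The Fourier coefficient of $\mathbf 1_{A_{mh_0}}$ at $nh_0$ is $O(L/(mT))$ times a Ramanujan sum, and that sum has modulus at most $\gcd(m,n)$. So the coefficient of $Z_j$ at $nh_0$ is
\[
\ll\frac LT\sum_{m\le T}\frac{\gcd(m,n)}m\ll\frac{L\log T}T\,\mathrm d(n),
\]
where $\mathrm d$ is the divisor function.

The operator $\cM_\sigma$ multiplies this coefficient by a factor of modulus at most $\min(1,N/|n|)$, where $N=1/(\sigma h_{0,1})$. For every $N>0$,
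\[
\sum_{n\ge1}\mathrm d(n)^2\min(1,N/n)^2\ll N\log^3(N+2).
\]

For each direction $h_0$ that occurs, choose $m(h_0)$ such that $m(h_0)h_0\in\cH$ has level $j$. Then $N\ll e^{-L/2}Tm(h_0)$. The smaller multiples of $h_0$ also lie in $\cH$, so $\sum m(h_0)\le|\cH|\le TL^{O(1)}$. Parseval's identity now gives
\[
\|\cM_\sigma Z_j-z_j\|_2^2\le L^{O(1)}(\log T)^5e^{-L/2}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:two}
For $G\in\cF_{j-L^4}$ we have, up to a negligible error,
\[
\int_G\min(Y_j,e^L)\le\frac{L^{O(1)}}{(\log T)^2}\Leb G .
\]
\end{lem}
\begin{proof}
Sort the regular vectors into classes $c$, according to their pair and the integers $n_i=\lfloor\log|h_i|\rfloor$. The vectors of a class share a level $j(c)$. Regularity confines $\sum n_i$ to $O(\log L)$ values, so each level has $O((\log T)^{d-2}\log L)$ classes.

If $B_h$ occurs and $h$ has class $c$, then the primitive vector $(h\cdot\alpha+k,h)\in\Lambda_\alpha$ lies in
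\[
R_c:=\{|y_0|\le2L/T_h,\ |y_i|\le e^{n_i+1}\text{ for }1\le i\le d\}.
\]
The volume of this box is $(\log T)^{1-d}$, up to a factor $L^{O(1)}$. Summing over classes with $j(c)=j$ and $j-L\le j(c')\le j$, we get
\begin{equation}\label{eq:pairsum}
\sum_{c,c'}\vol R_c\vol R_{c'}\le L^{O(1)}(\log T)^{-2}.
\end{equation}

Choose $\mathbf t(c)$ such that $a_c:=a_{\mathbf t(c)}$ maps $R_c$ to a cube. By regularity, every entry of $\mathbf t(c)$ is at least $L^4$. Also $t_0(c)+t_1(c)=j(c)+O(\log L)$.

Let $Y_{c,c'}$ be the part of $Y_j$ that comes from the classes $c,c'$. We shall find a function $F$, a number $\sigma\le e^{L^3-j}$ and a constant $b\ll\vol R_c\vol R_{c'}$ such that
\[
\min(Y_{c,c'},e^L)\le F\le e^{2L},\qquad\|\cM_\sigma F-b\|_2\text{ is negligible}.
\]
The lemma then follows from \eqref{eq:transfer} and \eqref{eq:pairsum}, as there are only $(\log T)^{O(1)}$ pairs of classes.

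\smallskip
\noindent\textbf{Case 1:} $|\mathbf t(c)-\mathbf t(c')|>L^2$.
Apply Lemma \ref{lem:smooth} to each of the cubes $a_cR_c$ and $a_{c'}R_{c'}$, and call the resulting functions $f$ and $f'$. Take
\[
F(\alpha)=f(a_c\Lambda_\alpha)f'(a_{c'}\Lambda_\alpha),\qquad b=\mu_X(f)\mu_X(f'),\qquad\sigma=e^{L^{3/2}-j}.
\]
Lemma \ref{lem:avg} applies with $S\ll e^L$, $\log\omega_i=L^{3/2}+O(L)$ and $\Delta\ge L^2$. Its error term is negligible.

\smallskip
\noindent\textbf{Case 2:} $|\mathbf t(c)-\mathbf t(c')|\le L^2$.
The two lattice vectors attached to $h\ne h'$ are primitive and not equal up to sign, so they are linearly independent. Apply Lemma \ref{lem:smooth} to $N_{a_cR_c,\,a_cR_{c'}}$, with $\kappa=e^{O(L^2)}$, to get $f$. Take
\[
F(\alpha)=f(a_c\Lambda_\alpha),\qquad b=\mu_X(f),\qquad\sigma=e^{L^3-j}.
\]
Lemma \ref{lem:avg} applies with $n=1$, $S=e^{O(L^2)}$, $\log\omega_1=L^3+O(\log L)$ and $\Delta\ge L^4$. Its error term is again negligible.
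\end{proof}

\subsection{The sieve}
\begin{proof}[Proof of Theorem \ref{thm:poi}]
In part (i), let $G_j$ be the subset of $\Omega$ on which $Z_i=Y_i=0$ for all $i\le j$. In part (ii), require only that $Z_i=0$ for all $i\le j$. In both cases $G_j\in\cF_j$, and $G_j=\Omega$ below the first level. Put $P_j:=\Leb G_j$ and $\beta:=(\log T)^{-3/2}$.

We first show by induction that, in both cases,
\begin{equation}\label{eq:step1}
P_j\ge(1-z_j-\beta)P_{j-1}.
\end{equation}
Assume this for the levels below $j$. By \eqref{eq:z} and the bound on $\lambda$,
\begin{equation}\label{eq:slow}
P_{j-L^4}\le\Big(1+\frac{L^{O(1)}}{\log T}\Big)P_{j-1},\qquad P_{j-1}\gg(\log T)^{-2A'} .
\end{equation}
In particular, a negligible quantity is $o(\beta P_{j-1})$. Lemmas \ref{lem:one} and \ref{lem:two} now give
\[
P_{j-1}-P_j\le\int_{G_{j-L}}Z_j+\int_{G_{j-L^4}}\min(Y_j,e^L)\le(z_j+o(\beta))P_{j-1}.
\]
This proves \eqref{eq:step1}. There are $O(\log T)$ levels, and $\sum z_j^2=o(1)$. Multiplying the inequalities \eqref{eq:step1} therefore gives (i).

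For (ii), suppose that $\alpha\in G_{j-L}$, $Z_j\ge1$ and $Y_j=0$. Then exactly one event $A_h$ with level in $[j-L,j]$ occurs. Hence $Z_j=1$ and $\alpha\in G_{j-1}\setminus G_j$.

If instead $Y_j\ge1$, then every vector counted by $Z_j$ is the first member of a pair counted by $Y_j$. In that case
\[
Z_j\le\min(Y_j,e^L)+e^{-L}Z_j^2 .
\]
By the two lemmas, \eqref{eq:z} and \eqref{eq:slow}, we conclude that
\[
P_{j-1}-P_j\ge\int_{G_{j-L}}Z_j-\int_{G_{j-L^4}}\min(Y_j,e^L)-e^{-L}\|Z_j\|_2^2\ge(z_j-\beta)P_{j-1}.
\]
Multiplying over the levels gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:fre}}\label{sec:fre}
Let $(T,V)$ be admissible. Apply Theorem \ref{thm:poi}(ii), with $\Omega=\T^d$, to the regular vectors and the intervals $I_h^\pm$. This gives $\Leb G^\pm\le(1+o(1))e^{-\lambda^\pm}$.

For a lower bound, let $\Omega$ be the event that no $B_h$ with $h\in\cH$ and $h_1=0$ occurs. It is invariant under shifts along $e_1$, and it has measure $1-o(1)$ by \eqref{eq:exc}. Take the system of all $h\in\cH$ with $h_1>0$. Let $A_h=A_h(I_h^+)$ if $h$ is regular, and $A_h=B_h$ otherwise.

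The event in Theorem \ref{thm:poi}(i) is then exactly $G^+$, and $\lambda=\lambda^++o(1)$ by \eqref{eq:exc}. Hence
\begin{equation}\label{eq:G}
\Leb G^+=(1+o(1))e^{-\lambda^+},\qquad\Leb G^-\le(1+o(1))e^{-\lambda^-}.
\end{equation}
Both assertions of the theorem follow from \eqref{eq:G} and Lemmas \ref{lem:sand} and \ref{lem:mean}. \qed

\section{Logarithm laws}\label{sec:log}
We use the Kochen--Stone lemma \cite{KS}. It states that if $\sum\Leb E_j=\infty$, then
\begin{equation}\label{eq:KS}
\Leb(\limsup E_j)\ge\limsup_{n\to\infty}\frac{\big(\sum_{j\le n}\Leb E_j\big)^2}{\sum_{j,k\le n}\Leb(E_j\cap E_k)} .
\end{equation}

\subsection{Independence of distant times}
\begin{lem}\label{lem:far}
Let $E$ and $E'$ be the events $G^+$ of admissible pairs $(T,V)$ and $(T',V')$ with $T'\ge T\log T$. Then, as $T\to\infty$,
\[
\Leb(E\cap E')\le(1+o(1))\Leb E\,\Leb E' .
\]
\end{lem}
\begin{proof}
Suppose first that $T'>T^3$. A shift by $se_1$ changes $E$ by a set of measure
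\[
\ll|s|\sum_{h\in\cH}h_1\le|s|\,T^2L^{O(1)}.
\]
With \eqref{eq:G}, this shows that $E$ is coarse for the time $T'$. Apply Theorem \ref{thm:poi}(ii) at that time, with $\Omega=E$ and the intervals $I^+_h$, and then use \eqref{eq:G}.

Now let $T'\le T^3$. Form a system from the regular vectors of both pairs, with their intervals $I_h^+$. Assign a vector that is regular for both to the first pair. This lowers the sum of the two values of $\lambda^+$ by $O(|\cH|/T')=o(1)$. Theorem \ref{thm:poi}(ii) and \eqref{eq:G} give the result.
\end{proof}

\subsection{The lower envelope}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $l(T)=\log\log T$. Starting from a large $T_1$, define
\[
l_j:=l(T_j),\qquad T_{j+1}:=e^{1/l_j}T_j,\qquad\psi_j:=\psi(T_j).
\]
Note that $\psi e^{-\psi}$ is non-increasing.

\smallskip
\noindent\textbf{Convergence case.}
By monotonicity, $\psi(T) e^{-\psi(T)}\log T$ is bounded. So eventually $\psi\ge l/2$. Replacing $\psi$ by $\min(\psi,2l)$ enlarges the set in question and keeps the integral finite. We may thus assume that $l/2\le\psi\le2l$.

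If \eqref{eq:low} holds for some $T\in[T_j,T_{j+1}]$, then
\[
K_*(T_{j+1};\alpha)\le e^{1/l_j}c_*(\log T_{j+1})^{d-1}/\psi_j .
\]
By \eqref{eq:tail}, this event has measure
\[
\ll e^{-\psi_j}\ll\int_{T_{j-1}}^{T_j}\psi e^{-\psi}\,\frac{dT}T .
\]
The Borel--Cantelli lemma completes this case.

\smallskip
\noindent\textbf{Divergence case.}
Replace $\psi$ by $\max(\psi,l/2)$, which shrinks the set in question. The integral still diverges. Indeed, if $\psi(T)<l(T)/2$ for arbitrarily large $T$, then the new integral up to such a $T$ is $\gg(\log T)^{1/2}$.

The intervals $[T_j,T_{j+1}]$ with $\psi_j>2l_j$ contribute a finite amount to the integral, and we discard those indices. Over the remaining ones, $\sum e^{-\psi_j}=\infty$.

Let $E_j$ be the event $G^+$ for the time $T_j$ and $V_j:=c_*(\log T_j)^{d-1}/\psi_j$. On $E_j$, the inequality \eqref{eq:low} holds at $T_j$. By \eqref{eq:G} and Lemma \ref{lem:mean}, $\Leb E_j=(1+o(1))e^{-\psi_j}$. In view of Lemma \ref{lem:far} and \eqref{eq:KS}, it remains to prove that
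\begin{equation}\label{eq:near}
\sum_{k:\ T_j<T_k<T_j\log T_j}\Leb(E_j\cap E_k)\ll e^{-\psi_j}.
\end{equation}

Fix such a $k$ and put $u=\log(T_k/T_j)$. Then $u\asymp(k-j)/l_j$ and $k-j\ll l_j^2$. Let $p_h$ and $p'_h$ be the measures of $A_h(I_h^-)$ at the two times. We set either one to $0$ if $h$ is not regular at the corresponding time.

Assign each $h$ to the time at which this measure is larger. Since $G^+\subset G^-$, Theorem \ref{thm:poi}(ii) and Lemma \ref{lem:mean} give
\[
\Leb(E_j\cap E_k)\ll\exp\Big(-\sum_h\max(p_h,p_h')\Big)\ll\exp\Big(-\psi_j-\frac12\sum_h|p_h-p_h'|\Big).
\]
We claim that the last sum is at least $c\,l_j\min(1,u)-o(1)$, for some $c>0$.

If $V_k<e^{-u}V_j$, then $\psi_k\ge e^u\psi_j$. The claim follows, because $\sum_h(p_h'-p_h)=\psi_k-\psi_j+o(1)$.

Otherwise, the values $\rho_h$ and $\rho'_h$ at the two times satisfy $\rho'_h\ge e^{-2u/d}\rho_h\ge e^{-u}\rho_h$. If $h$ is regular at $T_j$ and $\rho_h\le1/4$, then
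\[
p_h-p_h'\ge\frac{2w(h)}{T_j}\Big(1-\rho_h-e^{-u}(1-e^{-u}\rho_h)\Big)\ge\frac{w(h)}{T_j}(1-e^{-u}).
\]
By the count in the proof of Lemma \ref{lem:mean}, the sum of $w(h)$ over these vectors is $\gg T_jl_j$. This proves the claim.

Hence $\Leb(E_j\cap E_k)\ll e^{-\psi_j}e^{-c'\min(k-j,\,l_j)}$ for some $c'>0$. Summing over $k-j\ll l_j^2$ gives \eqref{eq:near}.
\end{proof}

\subsection{The upper envelope}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{Convergence case.}
Let $V\ge1$. If $K_\bullet(T;\alpha)>V$, then Lemma \ref{lem:flat} and \eqref{eq:cross} give $h\neq0$ with $\Pi(h)\le C_0^dT/V$ and $\|h\cdot\alpha\|\le C_0/T$. So
\[
\Leb\{K_\bullet(T;\cdot)>V\}\ll(\log T)^{d-1}/V.
\]
Apply the Borel--Cantelli lemma with $T=2^j$ and $V=\varepsilon j^{d-1}\psi(2^j)$, for each $\varepsilon>0$. This suffices, since $K_\bullet(T;\alpha)\le2K_\bullet(2^j;\alpha)$ for $2^j\le T\le2^{j+1}$.

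\smallskip
\noindent\textbf{Divergence case.}
Let $\mathcal P$ be the set of primitive $h$ with all $h_i\ge2$ and, if $\bullet=\xi$, with $\|h\cdot\xi\|\ge2b$. Here $b\in(0,1/3)$ is a small constant.

By M\"obius inversion, primitive vectors have positive density in large dyadic boxes. On them, $h\cdot\xi$ has a limit distribution that is not concentrated at $0$. So for small $b$ and large $Y$,
\[
\#\{h\in\mathcal P:\Pi(h)\le Y\}\gg Y(\log Y)^{d-1}.
\]
If $h\in\mathcal P$ and $\|h\cdot\alpha\|\le b/T$, then Lemma \ref{lem:slab} applies with $g_\bullet\ge2b$. It gives $K_\bullet(T;\alpha)\gg T/\Pi(h)$.

Fix $M>0$ and put $X_j:=2^j/(Mj^{d-1}\psi(2^j))$. Let $j(h)$ be the least $j$ with $\Pi(h)\le X_j$; we ignore those $h$ for which there is none. The events
\[
\|h\cdot\alpha\|\le b\,2^{-j(h)},\qquad h\in\mathcal P,
\]
are pairwise independent. The sum of their measures is at least
\[
b\sum_j2^{-j}\,\#\{h\in\mathcal P:\Pi(h)\le X_j\}\gg\sum_{j\text{ large},\ X_j\ge2^{j/2}}\frac1{M\psi(2^j)} .
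\]
This diverges, because the omitted terms have a finite sum.

By \eqref{eq:KS}, infinitely many of these events occur almost surely. Thus $K_\bullet(2^j;\alpha)\gg Mj^{d-1}\psi(2^j)$ for infinitely many $j$, with a constant independent of $M$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
The upper limit follows from Theorem \ref{thm:upper}, with $\psi=\log T$ and $\psi=(\log T)^{1+\varepsilon}$.

For the lower limit, first take $x=(1+\varepsilon)\log\log T/c_\bullet$ along $T_j=(1+\varepsilon)^j$. By \eqref{eq:G} and Lemma \ref{lem:mean}, the measures of the events $G^-$ are summable. By Lemma \ref{lem:sand} and the monotonicity of $K_\bullet/T$, the lower limit is almost surely at least $c_\bullet/(1+\varepsilon)^2$.

Next take $x=(1-\varepsilon)\log\log T/c_\bullet$ along $T_j=\exp(j\log^2j)$. Now the measures of the events $G^+$ have a divergent sum, and $T_{j+1}\ge T_j\log T_j$ for large $j$. By Lemma \ref{lem:far} and \eqref{eq:KS}, infinitely many of these events occur almost surely. So the lower limit is at most $c_\bullet/(1-\varepsilon)$. Let $\varepsilon\to0$.
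\end{proof}

\end{document}
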